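\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exe}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Quot}{Quot}

\title{Stable homology of spaces of smooth divisors without ampleness}
\author{Claude}
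\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an h-principle for the space of smooth members of an arbitrary linear system on a smooth projective variety. For sufficiently positive adjoint line bundles it shows that the usual h-principle fails only along curves of bounded degree. We also prove that the rational cohomology of the space of smooth sections of $A+dD$ stabilises, for every line bundle $A$ and every globally generated $D$.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the topology of the space of smooth members of a linear system on a smooth complex projective variety, with no assumption that the system separates points. We show that its integral homology in low degrees is always that of a space of continuous sections of a jet bundle. We also show that its rational cohomology stabilises along every base point free direction in the Picard group.

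Vakil and Wood \cite{VW} conjectured that the cohomology of the space of smooth sections of $dL$ stabilises when $L$ is ample. This was proved by Tommasi \cite{Tom} for projective space, by Aumonier \cite{Aum} in general, and by Das and Howe \cite{DH} in every characteristic. Aumonier deduces it from an h-principle. If $L$ is $k$-jet ample, then in degrees below $(k-1)/2$ the smooth sections of $L$ have the same homology as the nowhere vanishing continuous sections of the jet bundle $J^1L$. All of these proofs use that singularities at distinct points impose independent linear conditions.

For curves of fixed degree over the base of a Hirzebruch surface this independence fails, however large the genus. Zheng \cite{Zhe} nevertheless computed the stable cohomology in the trigonal case, and it is finite dimensional. Bergstr\"om and Zheng \cite{BZ} then treated the hyperelliptic case and found stable classes in unbounded degrees, so that the usual h-principle is false there. Over finite fields, Erman and Wood \cite{EW} had met the same dependence in the systems $|A+dD|$ with $D$ globally generated.

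What replaces the h-principle for a general linear system? It turns out that one change suffices: the continuous sections must be required to be algebraic along small linear sections of the variety (Theorem~\ref{mainTheo}). The proof uses Gorinov--Vassiliev's method \cite{Vas,Gor}, but the usual estimate for the truncated part of the resolution is not available. Three ingredients take its place. We filter the resolution by the dimension of the span of the singular points, which Terracini's lemma controls for any linear system. We make the singular sets finite by an induction along a flag of ample divisors. Finally, we use the inductive hypothesis itself to carry Terracini's estimate from algebraic to continuous sections.

Let $X$ be a smooth connected complex projective variety of dimension $n\geq1$, let $L$ be a line bundle and let $V\subset H^0(X,L)$ be a linear subspace. The fibre of $J^1L$ at $x$ is $L_x/\fm_x^2L_x$, and we identify a section of $L$ with its $1$-jet. A \emph{formal section} is a continuous semialgebraic section of $J^1L$. A continuous section is \emph{holonomic along} a subset of $X$ if it coincides there with the jet of a single element of $V$. When $V$ is not specified we take $V=H^0(X,L)$. For a subspace $\Lambda\subset V^*$, let $X_\Lambda\subset X$ be the set of common zeros of the sections annihilated by $\Lambda$. If $V$ embeds $X$, then $X_\Lambda=X\cap\PP(\Lambda)$.

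For a vector space $W$ of continuous sections of $J^1L$, let $U(W)\subset W$ be the set of nowhere vanishing ones, with the topology of uniform convergence. Thus $U(V)$ is the space of equations of smooth members of the linear system. We write $U(L)$ for $U(H^0(X,L))$. Define
\[
c_{-1}=0,\qquad c_r=1+(2r+2)\,c_{r-1},
\]
so that $c_1=5$, $c_2=31$ and $c_n<2^{n+1}(n+1)!$.

\begin{theo}\label{mainTheo}
Let $V\subset H^0(X,L)$ be any subspace and let $m\geq0$. Let $W\supset V$ be a complex vector space of formal sections that are holonomic along $X_\Lambda$ for every $\Lambda$ with $\dim_\C\Lambda\leq c_n(m+1)$. Then
\[
H_i(U(W),U(V);\Z)=0\qquad\text{for } i\leq m.
\]
\end{theo}

For adjoint bundles the condition on $W$ can be stated in terms of curves. The bound is the same for all varieties of a given dimension, and it holds up to the boundary of the nef cone.

\begin{theo}\label{adjTheo}
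For all $n\geq1$ and $m\geq0$ there is an integer $e=e(n,m)$ with the following property. Let $X$ have dimension $n$, let $H$ be very ample, let $N$ be nef, and put $L=2K_X+(2n+3)H+N$. Let $W$ be the space of formal sections that are holonomic along every connected reduced curve $C\subset X$ with $L\cdot C\leq e$. Then $H_i(U(W),U(L);\Z)=0$ for $i\leq m$.
\end{theo}

The third theorem is a topological counterpart of the theorem of Erman and Wood. Its second part extends the conjecture of Vakil and Wood from ample to base point free directions.

\begin{theo}\label{semiTheo}
Let $A$ and $D$ be line bundles on $X$, with $D$ globally generated, and let $\pi:X\to\PP^M$ be the morphism defined by $D$.
\begin{enumerate}
\item Suppose that $A$ and $\pi_*A$ are globally generated. Let $\Gamma_d$ be the space of continuous sections of $J^1(A+dD)$ that are holonomic along each fibre of $\pi$. Then $H_i(U(\Gamma_d),U(A+dD);\Z)=0$ for $i\leq(d-1)/2$.
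\item For arbitrary $A$ and each $i$, the Hodge structure obtained by grading $H^i(U(A+dD);\Q)$ by weight is, up to isomorphism, independent of $d$ for $d\gg0$. If $X$, $A$ and $D$ are instead defined over a finite field, the same holds for the characteristic polynomial of Frobenius on $\ell$-adic cohomology.
\end{enumerate}
\end{theo}

If $A+dD$ is base point free for some $d$, the hypothesis of (1) is met after adding a multiple of $D$ to $A$.

\begin{exe}
Let $X=\mathbb F_a$ be a Hirzebruch surface with negative section $E$ and fibre class $D$, and let $A=2E+2aD$. The smooth members of $|A+dD|$ are the hyperelliptic curves of genus $g=d+a-1$ studied in \cite{BZ}. Here $U(\Gamma_d)$ is the space of sections of a bundle over $S^2$ whose fibre is rationally $S^3\vee S^5\vee S^6$ (Remark~\ref{rk-fibre}). The usual h-principle would have given $S^3\times S^5$. In Proposition~\ref{prop-hirz} we describe the integral homology in a range of about $g/2$ for every $a$. The rational computation in \cite{BZ} has range $(g-a+2)/2$.
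\end{exe}

\begin{exe}
Take $N=dD$ in Theorem~\ref{adjTheo}, with $D$ any nef bundle and $d\geq e$. Then only curves with $D\cdot C=0$ impose a condition, and these need not be fibres of a morphism. If $X$ is the plane blown up in nine very general points and $D=-K_X$, the only such curve is the cubic through the nine points.
\end{exe}

A variant of Theorem~\ref{semiTheo}(1) can also be derived from \cite{Aum}, by working on $\PP^M$ with a vector bundle that surjects onto $\pi_*A$. The other statements are, as far as we know, new. The constants $c_n$ and $e(n,m)$ are not meant to be sharp, and the bound on $d$ in Theorem~\ref{semiTheo}(2) is not explicit. When $D$ is nef but not semiample we obtain the h-principle, but we do not prove that the Betti numbers stabilise.

The paper is organised as follows. Section~\ref{sec-formal} fixes conventions and reduces the problem to finite dimensional spaces of sections. In Section~\ref{sec-GV} we give a relative form of Gorinov--Vassiliev's method. In Section~\ref{sec-appl} we apply it to prove Theorems~\ref{mainTheo}, \ref{adjTheo} and \ref{semiTheo}(1), and we return to Hirzebruch surfaces. Section~\ref{sec-stable} contains the proof of Theorem~\ref{semiTheo}(2) and a comparison with point counts over finite fields.

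\section{Spaces of formal sections}\label{sec-formal}

We regard complex projective varieties as compact real algebraic sets, and $\dim$ denotes real dimension. A \emph{cell decomposition} of a semialgebraic set is its partition into the open simplices of a semialgebraic triangulation. By Hardt's theorem, a continuous semialgebraic map is a product over each cell of a suitable cell decomposition of its target \cite[Sections 9.2 and 9.3]{BCR}. In particular its finite fibres have bounded cardinality.

As in \cite{Mos,Aum}, we reach infinite dimensional spaces of sections by approximation.

\begin{lem}\label{lem-approx}
Let $O$ be an open subset of a normed vector space, and let $\{W_\alpha\}$ be a directed family of finite dimensional subspaces with dense union. Then $\varinjlim H_*(O\cap W_\alpha;\Z)\to H_*(O;\Z)$ is an isomorphism.
\end{lem}

\begin{proof}
A map from a finite complex to $O$ can be uniformly approximated by a piecewise linear map with vertices in some $W_\beta$. If the approximation is close enough, the linear homotopy between the two maps stays in $O$. On a subcomplex that already maps to $W_\alpha$ we keep the values at the vertices, so that there the homotopy stays in $O\cap W_\alpha$. This gives surjectivity and injectivity.
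\end{proof}

If $W$ is a finite dimensional space of formal sections, then $U(W)$ is semialgebraic and its homology is finitely generated. It is therefore enough to prove the vanishing statements for finite dimensional $W\neq V$, with coefficients in an arbitrary field $\Bbbk$. We use such coefficients in the next two sections.

\section{A relative form of Gorinov--Vassiliev's method}\label{sec-GV}

In this section $V\subsetneq W$ is any pair of finite dimensional complex vector spaces. Put $v=\dim V$ and $w=\dim W$. Let $\iota:W\setminus V\to W$ be the inclusion and let $\cK=R\iota_*\Bbbk$.

\begin{defin}
Let $S$ be a locally compact semialgebraic set with a continuous semialgebraic map to $W$. Write $S_V$ for the preimage of $V$, and put $h^j(S)=H^j_c(S;\cK)$, where $\cK$ is pulled back to $S$. We call $S$ \emph{$m$-acyclic} if $h^j(S)=0$ for all $j\geq w-m$.
\end{defin}

The triangle $\Bbbk_V[v-w]\to\Bbbk_W\to\cK$ gives an exact sequence
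\begin{equation}\label{eq-gysin}
H_c^{j+v-w}(S_V)\to H^j_c(S)\to h^j(S)\to H_c^{j+1+v-w}(S_V).
\end{equation}
The groups $h^j$ also have the usual long exact sequence for a closed subset and its complement. Hence $m$-acyclicity can be checked on the strata of a finite filtration by closed subsets.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item An open set $S\subset W$ is $m$-acyclic if and only if $H_i(S,S_V)=0$ for $i\leq m$.
\item Let $S\to T$ be a continuous semialgebraic map to a locally compact semialgebraic set. If its image has dimension at most $\delta$ and its fibres are $(m+\delta)$-acyclic, then $S$ is $m$-acyclic.
\item Let $\rho$ be a linear map on $W$ with $\rho(V)=\rho(W)$, and let $B\subset\rho(W)$ be locally closed and semialgebraic. Then $\rho^{-1}(B)$ is $m$-acyclic for all $m$.
\item Let $S\to T$ be a map as in (2), over $W$, whose fibres have no compactly supported cohomology above degree $\epsilon$. Suppose that its image $T'$ satisfies $\dim T'\leq w-c$ and $\dim T'_V\leq v-c$. Then $h^j(S)=0$ for $j>w-c+\epsilon$.
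\end{enumerate}
\end{lem}

\begin{proof}
The Verdier dual of $\cK$ is $\iota_!\Bbbk[w]$. For open $S$ the group $h^{w-i}(S)$ is therefore dual to $H^i(S,S_V)$, which proves (1). Part (2) follows from the Leray spectral sequence with compact supports.

In (3), each fibre of $\rho$ is an affine space that maps onto $W/V$, and $\cK$ is pulled back from the analogous complex on $W/V$. The compactly supported cohomology of that complex is dual to $H^*(W/V,\{0\})=0$. So $h^*$ vanishes on each fibre, and (2) applies.

For (4), apply the Leray spectral sequence with constant coefficients to $S$ and to $S_V$, and use \eqref{eq-gysin}.
\end{proof}

We now describe the resolution. Fix $m\geq0$ and the following data:
\begin{itemize}
\item a locally closed semialgebraic set $\Omega\subset W$;
\item a projective variety $Z$, possibly reducible, with $\dim_\C Z\leq r$;
\item a Zariski open set $Z^\circ\subset Z$ with a morphism $\phi:Z^\circ\to\PP(E)$, for a vector space $E$;
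\item a closed semialgebraic subset of $\Omega\times Z$ that is contained in $\Omega\times Z^\circ$.
\end{itemize}
Write $Z(\sigma)$ for the fibre of the last set over $\sigma\in\Omega$. For a subspace $\Lambda\subset E$ put $Z_\Lambda(\sigma)=Z(\sigma)\cap\phi^{-1}\PP(\Lambda)$. The \emph{span} of a subset of $Z^\circ$ is the subspace of $E$ spanned by its image, and its \emph{rank} is the complex dimension of its span. We assume:
\begin{itemize}
\item[(A)] $Z_\Lambda(\sigma)$ is finite whenever $\sigma\in\Omega$ and $\dim_\C\Lambda\leq m$.
\end{itemize}
These finite sets have at most $\nu$ elements, for some $\nu\geq1$. By a real Veronese map, embed $Z$ in a real vector space so that any $2\nu$ points are affinely independent. The convex combinations $\mu$ of at most $\nu$ points of $Z$ form a compact semialgebraic set. Each has a well-defined support $|\mu|\subset Z$, and if $\mu_k\to\mu$ then every point of $|\mu|$ is a limit of points of $|\mu_k|$. Put
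\begin{align*}
F_\Lambda&=\{(\sigma,\mu):\ \sigma\in\Omega,\ |\mu|\subset Z(\sigma),\ |\mu|\text{ has span }\Lambda\},\\
I&=\{(\sigma,z_0,\dots,z_m):\ \sigma\in\Omega,\ z_i\in Z(\sigma),\ \{z_0,\dots,z_m\}\text{ has rank }m+1\}.
\end{align*}

The fibres of $F_\Lambda\to\Omega$ can have large dimension, but their cohomology is controlled by the rank. This is the easy half of a theorem of Folkman \cite{Fol}.

\begin{lem}\label{lem-flats}
If $\dim_\C\Lambda=t$ with $1\leq t\leq m$, then the fibres of $F_\Lambda\to\Omega$ have no compactly supported cohomology above degree $t-1$.
\end{lem}

\begin{proof}
A non-empty fibre is $\Delta\setminus\Delta'$, where $\Delta$ is the simplex on the finite set $\Xi=Z_\Lambda(\sigma)$ and $\Delta'$ is the union of the faces of rank less than $t$. Send a face to the set of all points of $\Xi$ whose images lie in its span. This is a closure operator on the face poset of $\Delta'$, so $\Delta'$ is homotopy equivalent to the order complex of the closed faces. The rank increases strictly along a chain of closed faces, so this complex has dimension at most $t-2$. Finally $H^a_c(\Delta\setminus\Delta')=\tilde H^{a-1}(\Delta')$.
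\end{proof}

\begin{prop}\label{prop-GV}
In addition to \emph{(A)}, suppose that:
\begin{itemize}
\item[(B)] $\dim I\leq w-2m-2$ and $\dim I_V\leq v-2m-2$;
\item[(C)] $\Omega$ is $m$-acyclic, and $F_\Lambda$ is $(m+1+2rt)$-acyclic whenever $1\leq t=\dim_\C\Lambda\leq m$.
\end{itemize}
Then $\{\sigma\in\Omega: Z(\sigma)=\emptyset\}$ is $m$-acyclic.
\end{prop}

\begin{proof}
Let $\Sigma\subset\Omega$ be the closed set where $Z(\sigma)\neq\emptyset$. Since $\Omega$ is $m$-acyclic, it suffices to show that $\Sigma$ is $(m+1)$-acyclic. Let
\[
R=\{(\sigma,\mu):\ \sigma\in\Omega,\ |\mu|\subset Z(\sigma),\ |\mu|\text{ has rank at most }m\}.
\]
The rank of $|\mu|$ can only drop in a limit, so the projection $q:R\to\Sigma$ is proper. For the same reason, the sets $R_t\subset R$ where the rank equals $t$ are the strata of a filtration by closed subsets. Taking the span gives a continuous map from $R_t$ to the Grassmannian $G(t,E)$. Its fibres are the $F_\Lambda$, and its image has dimension at most $2rt$. By (C) and Lemma~\ref{lem-basic}(2), $R$ is $(m+1)$-acyclic.

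Let $\cT$ be the cone of $\Bbbk_\Sigma\to Rq_*\Bbbk_R$. The projection formula gives an exact sequence
\[
H_c^{j-1}(\Sigma;\cT\otimes\cK)\to h^j(\Sigma)\to h^j(R).
\]
It remains to show that $H^j_c(\Sigma;\cT\otimes\cK)=0$ for $j\geq w-m-2$.

Let $\Sigma'\subset\Sigma$ be the image of $I$, that is, the set where $Z(\sigma)$ has rank greater than $m$. Choose a cell decomposition of $\Sigma$ in which $\Sigma'$ is a union of cells. Over $\Sigma\setminus\Sigma'$ the fibres of $q$ are simplices, by (A), so $\cT$ vanishes there. For a cell $S\subset\Sigma'$ we have an exact sequence
\[
h^j(q^{-1}S)\to H^j_c(S;\cT\otimes\cK)\to h^{j+1}(S).
\]
By (B) and Lemma~\ref{lem-basic}(4), the last group vanishes for $j\geq w-2m-2$.

For the first group, consider the map $R_t\cap q^{-1}S\to G(t,E)\times S$. If $\sigma\in S$, then any $t$ independent points of $Z(\sigma)$ extend to $m+1$ independent points of $Z(\sigma)$. So the image of this map lies in the image of $I$ under a map over $W$. Lemma~\ref{lem-flats} and Lemma~\ref{lem-basic}(4) give $h^j(R_t\cap q^{-1}S)=0$ for $j>w-2m-2+(t-1)$. Since $t\leq m$, we obtain $h^j(q^{-1}S)=0$ for $j\geq w-m-2$, as required.
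\end{proof}

\section{Applications of the method}\label{sec-appl}

\subsection{Codimensions of spaces of singular sections}

Let $V\subset H^0(X,L)$ be any subspace. Evaluation at $x\in X$ defines an element of $V^*$ up to a scalar. The following is a form of Terracini's lemma.

\begin{lem}\label{lem-terracini}
The set of $f\in V$ that have $t$ singular points with linearly independent evaluations has complex codimension at least $t$ in $V$.
\end{lem}

\begin{proof}
Consider the variety of tuples $(f,x_1,\dots,x_t)$ as in the statement, and a holomorphic arc in it. Differentiating $f(x_i)=0$ in a local trivialisation gives $\dot f(x_i)+df_{x_i}(\dot x_i)=0$. Since $df_{x_i}=0$, we get $\dot f(x_i)=0$ for all $i$. At every smooth point, the differential of the projection to $V$ therefore has image of codimension at least $t$. The lemma follows from generic smoothness.
\end{proof}

\subsection{Arbitrary linear systems}

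Let $W\supsetneq V$ be a finite dimensional space of formal sections that are holonomic along $X_\Lambda$ whenever $\dim_\C\Lambda\leq k$. For such $\Lambda$, let $V_\Lambda$ be the space of restrictions to $X_\Lambda$ of jets of elements of $V$. Restriction is then a linear map $\rho_\Lambda:W\to V_\Lambda$ that is surjective on $V$. For $B\subset V_\Lambda$ and a Zariski closed set $Z\subset X$, put
\[
O(\Lambda,B,Z)=\{\sigma\in W:\ \rho_\Lambda(\sigma)\in B,\ \sigma\text{ has no zero on }Z\}.
\]

\begin{prop}\label{prop-induction}
Suppose that $\dim_\C Z\leq r$, that $\dim_\C\Lambda+c_r(m+1)\leq k$, and that $B$ is locally closed and semialgebraic. Then $O(\Lambda,B,Z)$ is $m$-acyclic.
\end{prop}

\begin{proof}
We use induction on $r$, for all $m$, $\Lambda$ and $B$ at once. The case $r=-1$, where $Z$ is empty, is Lemma~\ref{lem-basic}(3).

Let $r\geq0$. The base locus of $V$ lies in $X_\Lambda$. Having no zero on a component of $Z$ inside the base locus is therefore an open semialgebraic condition on $\rho_\Lambda(\sigma)$. After shrinking $B$ we may assume that $Z$ has no such component. Choose an ample hypersurface that contains the base points lying on $Z$, but no component of $Z$, and let $Z'$ be its intersection with $Z$. Then $\dim_\C Z'\leq r-1$, the variety $Z^\circ=Z\setminus Z'$ is affine, and $V$ defines a morphism $\phi:Z^\circ\to\PP(V^*)$.

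We apply Proposition~\ref{prop-GV} with $\Omega=O(\Lambda,B,Z')$ and with $Z(\sigma)$ the zero set of $\sigma$ on $Z$. Define $m'$ by
\[
m'+1=(2r+2)(m+1).
\]
Then $(m+1)+c_{r-1}(m'+1)=c_r(m+1)$, so the inductive hypothesis says that
\begin{equation}\label{eq-ind}
O(\Lambda+\Lambda',B',Z')\ \text{ is $m'$-acyclic whenever }\dim_\C\Lambda'\leq m+1,
\end{equation}
for every locally closed semialgebraic set $B'\subset V_{\Lambda+\Lambda'}$.

\emph{Condition (A).} If $\dim_\C\Lambda'\leq m$, then $\sigma\in\Omega$ agrees along $X_{\Lambda'}$ with some $f\in V$. Thus $Z_{\Lambda'}(\sigma)=Z\cap X_{\Lambda'}\cap\Sing(f)$ is a projective variety contained in the affine variety $Z^\circ$. It is therefore finite.

\emph{Condition (C).} The set $\Omega$ is $m$-acyclic by \eqref{eq-ind}. Let $\dim_\C\Lambda'=t$ with $1\leq t\leq m$. The map $F_{\Lambda'}\to\Omega$ is the pullback of a semialgebraic family over $\rho_{\Lambda+\Lambda'}(\Omega)$. Choose a cell decomposition of this base such that the family is a product over each cell $B'$. The part of $F_{\Lambda'}$ over $B'$ is then the product of $O(\Lambda+\Lambda',B',Z')$ with a fibre as in Lemma~\ref{lem-flats}. By \eqref{eq-ind} and the K\"unneth formula, $F_{\Lambda'}$ is $(m'+1-t)$-acyclic. This suffices, because $m'+1-t\geq m+1+2rt$.

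\emph{Condition (B) for $V$.} For $f\in\Omega_V$ the set $Z(f)$ is projective and contained in $Z^\circ$, hence finite. So $I_V\to V$ has finite fibres, and Lemma~\ref{lem-terracini} gives $\dim I_V\leq v-2m-2$.

\emph{Condition (B) for $W$.} Terracini's argument does not apply to formal sections, so we deduce this case from the previous one. For a tuple $\mathbf z=(z_0,\dots,z_m)$ of rank $m+1$ in $Z^\circ$ and for $b\in B$, consider the linear equations
\[
\sigma(z_0)=\dots=\sigma(z_m)=0,\qquad\rho_\Lambda(\sigma)=b
\]
in $\sigma\in W$. Decompose the set of pairs $(\mathbf z,b)$ for which there is a solution into cells $S$, on each of which the equations have constant rank. The solutions form an affine bundle over $S$, whose total space is a Euclidean space. The part $I_S$ of $I$ over $S$ is the open subset where $\sigma$ has no zero on $Z'$.

The fibre of $I_S\to Z^{m+1}$ over $\mathbf z$ has the form $O(\Lambda+\Lambda',B',Z')$, where $\Lambda'$ is the span of $\mathbf z$. Since $m'-2r(m+1)=2m+1$, it follows from \eqref{eq-ind} and Lemma~\ref{lem-basic}(2) that $I_S$ is $(2m+1)$-acyclic.

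Suppose that $I_S$ is non-empty, of dimension $j\geq w-2m-1$. Then $H^j_c(I_S)\neq0$, while $h^j(I_S)=0$. By \eqref{eq-gysin} we get $H_c^{j+v-w}((I_S)_V)\neq0$. Hence $\dim I_V\geq v-2m-1$, which is a contradiction. Thus $\dim I\leq w-2m-2$.

Proposition~\ref{prop-GV} now shows that $O(\Lambda,B,Z)$ is $m$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainTheo}]
By Section~\ref{sec-formal} we may take $W$ finite dimensional and use field coefficients. Apply Proposition~\ref{prop-induction} with $k=c_n(m+1)$, $\Lambda=0$, $B=V_\Lambda$ and $Z=X$. Then use Lemma~\ref{lem-basic}(1).
\end{proof}

\subsection{Adjoint line bundles}

We keep the notation of Theorem~\ref{adjTheo}, and put
\[
G=K_X+(n+1)H,\qquad L_0=G+H+N,\qquad\text{so that}\qquad L=L_0+G.
\]
The bundle $G$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity. So is $T_X\otimes G=\Omega_X^{n-1}((n+1)H)$, being a quotient of the corresponding bundle on the projective space in which $H$ embeds $X$. We use two known results.
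\begin{itemize}
\item A bundle $K_X+(n+2)H+N'$ with $N'$ nef embeds $X$ as an intersection of quadrics \cite[Theorem 1]{EL}. This applies to $L_0$ and to $L$.
\item If $\mathfrak b$ is a non-zero ideal sheaf such that $\mathfrak b\otimes L_0$ is globally generated, then its multiplier ideal satisfies $H^1(X,\cJ(\mathfrak b)\otimes L)=0$. This is Nadel vanishing \cite[Section 9.4]{Laz}, which applies because $L-K_X-L_0=(n+1)H$ is ample.
\end{itemize}
The \emph{degree} of a closed subset of $X$ is the sum of the $L$-degrees of all its irreducible components. In this subsection, \emph{bounded} means bounded in terms of $n$ and $m$ alone.

\begin{lem}\label{lem-bounded}
\begin{enumerate}
\item The base locus of a subspace of bounded codimension in $H^0(L)$ or in $H^0(L_0)$ has bounded degree.
\item Let $Z\subset X$ be closed of bounded degree. The sections of $L$, or of $L_0$, with multiplicity at least $n+1$ at every point of $Z$ form a subspace of bounded codimension.
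\item Let $Y\subset X$ be closed and connected, of positive dimension and bounded degree. Any bounded number of points of $Y$ lie on a connected curve of bounded degree.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The base locus of a subspace of codimension $k$ is an intersection of quadrics in $\PP^{k-1}$. Cutting with a quadric does not increase the sum of $2^{\dim_\C Z_j}\deg Z_j$ over the components $Z_j$. So the degree in the relevant embedding is at most $2^k$. Since $2L_0-L$ is nef, the $L$-degree is at most $2^n$ times the $L_0$-degree.

(2) We may assume that $Z$ is irreducible. Let $L'$ be $L$ or $L_0$. A section of $L'$ with multiplicity at least $a$ along $Z$ has a leading term in $H^0(Z,\operatorname{Sym}^a\Omega_X\otimes L')$, which vanishes exactly when the multiplicity along $Z$ is at least $a+1$. Choosing $n$ general sections of $T_X\otimes G$ gives an injection $\Omega_X|_Z\to G^{\oplus n}|_Z$. Since $L-G$ and $L-L'$ are globally generated, $\operatorname{Sym}^a\Omega_X\otimes L'|_Z$ injects into a sum of $\binom{n+a-1}{a}$ copies of $(a+1)L|_Z$. A non-degenerate variety has degree greater than its codimension, so $h^0(Z,(a+1)L)\leq(a+1)^n\deg Z+n$. Now sum over $0\leq a\leq n$.

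(3) Enlarge the given finite set so that it meets every component of $Y$ and every non-empty intersection of two components. Cut each component of dimension at least $2$ by a union of hyperplanes not containing it, one through each of its marked points. The result is an ample divisor on that component, and so it is connected. The new closed set is connected, has bounded degree and contains the marked points. After at most $n-1$ steps it is a curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adjTheo}]
Let $Z=X_\Lambda$ with $\dim_\C\Lambda\leq c_n(m+1)$. By Theorem~\ref{mainTheo}, it suffices to find a bounded $e$ for which every $\sigma\in W$ is holonomic along $Z$.

By Lemma~\ref{lem-bounded}(1), $Z$ has bounded degree. Let $\mathfrak b$ be the base ideal of the sections of $L_0$ with multiplicity at least $n+1$ at all points of $Z$. Put $\cJ=\cJ(\mathfrak b)$, or $\cJ=0$ if $\mathfrak b=0$. Let $Y_1,\dots,Y_s$ be the connected components of the subscheme defined by $\cJ$. Since $\mathfrak b\subset\cJ$, parts (2) and (1) of Lemma~\ref{lem-bounded} show that their supports have bounded degree. For $x\in Z$ we have
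\begin{equation}\label{eq-mult}
\cJ\subset\cJ(\fm_x^{n+1})=\fm_x^2.
\end{equation}

We claim that, for a suitable bounded $e$, each $\sigma\in W$ is holonomic along each $Y_j$. This is clear if $Y_j$ is supported at a point, because $L$ is very ample. Otherwise, consider the space of restrictions of jets of sections of $L$ to the support of $Y_j$. By Lemma~\ref{lem-bounded}(2) its complex dimension $b$ is bounded. Each point $x\in Y_j$ defines an affine subspace of it, consisting of the elements that agree with $\sigma$ at $x$. By Lemma~\ref{lem-bounded}(3), we can choose $e$ so that any $b+1$ points of $Y_j$ lie on a connected curve of degree at most $e$. Any $b+1$ of the affine subspaces then have a common point, and hence all of them do. This proves the claim.

Choose $f_j\in H^0(L)$ whose jet equals $\sigma$ along $Y_j$. By Nadel vanishing the map $H^0(X,L)\to\bigoplus_jH^0(Y_j,L)$ is surjective, so there is $f\in H^0(L)$ with $f|_{Y_j}=f_j|_{Y_j}$ for all $j$. By \eqref{eq-mult}, every $x\in Z$ lies on some $Y_j$, and $f$ and $f_j$ have the same jet at $x$. Thus $\sigma$ agrees with $f$ along $Z$.
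\end{proof}

\subsection{Base point free directions}

Here we apply Proposition~\ref{prop-GV} directly to the image of $\pi$. This gives a better range than Theorem~\ref{mainTheo}.

\begin{proof}[Proof of Theorem~\ref{semiTheo}(1)]
Let $d\geq2m+1$ and $V=H^0(A+dD)$. Consider the formal sections $\sum(\psi_j\circ\pi)f_j$, where $f_j\in V$ and the $\psi_j$ are continuous semialgebraic functions on $\PP^M$. They lie in $\Gamma_d$, and they are dense in it. Indeed, any $\sigma\in\Gamma_d$ is uniformly close to an element of $V$ over a neighbourhood of each point of $\PP^M$, and these elements can be glued by a partition of unity. We may therefore replace $\Gamma_d$ by a finite dimensional space $W\supsetneq V$ of such sections.

For $y\in\pi(X)$, let $V_y$ be the space of restrictions to $\pi^{-1}(y)$ of jets of elements of $V$, and let $B_y\subset V_y$ consist of those that have a zero. The map $V\to V_y$ factors through $\pi_*A(d)\otimes\cO/\fm_y^2$. The sheaf $\pi_*A$ is globally generated, and $\cO(d)$ separates $1$-jets at $m+1$ points. Hence, for distinct $y_0,\dots,y_m$, the restriction map
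\begin{equation}\label{eq-indep}
W\to V_{y_0}\oplus\dots\oplus V_{y_m}
\end{equation}
is already surjective on $V$.

We apply Proposition~\ref{prop-GV} with $\Omega=W$ and $Z=Z^\circ=\pi(X)$. Let $Z(\sigma)$ be the image of the zero set of $\sigma$, and let $\phi$ be the Veronese map of degree $m+1$. Any $m+1$ distinct points are independent, so (A) holds. Each non-empty $F_\Lambda$ is the product of an open simplex with the preimage in $W$ of a set $B_{y_1}\times\dots\times B_{y_t}$. So (C) follows from Lemma~\ref{lem-basic}(3).

For (B), suppose that $f\in V$ and $\dim_\C Z(f)=\epsilon\geq0$. Then $f$ has $\epsilon+1$ singular points with linearly independent images in $\PP^M$. Their evaluations on $V$ are independent, because $A+(d-1)D$ is globally generated. By Lemma~\ref{lem-terracini}, such $f$ form a set of complex codimension at least $\epsilon+1$. It follows that $\{(f,y):y\in Z(f)\}$ has smaller dimension than $V$. Stratify $Z$ so that the codimension of $B_y$ in $V_y$ is constant on each stratum. This codimension then exceeds the dimension of the stratum, and (B) follows from \eqref{eq-indep}.
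\end{proof}

\subsection{Hyperelliptic curves on Hirzebruch surfaces}

Let $g\geq2$ and $0\leq a\leq g+1$. As in \cite[Section 2]{BZ}, a hyperelliptic curve of genus $g$ on $\mathbb F_a$ has an equation $\alpha z^2+\beta z+\gamma=0$. Here $\alpha,\beta,\gamma$ are binary forms of degrees $g+1-a$, $g+1$ and $g+1+a$, and $\beta^2-4\alpha\gamma$ is square-free. Let $U_{g,a}$ be the space of such triples.

Let $\hat U_{g,a}$ be the space of triples in which $\alpha$ is a binary form as before, $\beta$ and $\gamma$ are continuous sections of $J^1\cO_{\PP^1}(g+1)$ and $J^1\cO_{\PP^1}(g+1+a)$, and the jet $\beta^2-4\alpha\gamma$ vanishes nowhere.

\begin{prop}\label{prop-hirz}
We have $H_i(\hat U_{g,a},U_{g,a};\Z)=0$ for $i\leq g/2$.
\end{prop}

\begin{proof}
Let $m=\lfloor g/2\rfloor$ and let $V$ be the space of all triples of forms. By Lemma~\ref{lem-approx} we may work in a finite dimensional space $W\supsetneq V$ of triples with $\beta,\gamma$ semialgebraic. The image of $\beta$ in $\cO(g+1)$ always has a zero, and there the jet $\beta^2$ vanishes. Hence $\alpha\neq0$ on $\hat U_{g,a}$.

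Apply Proposition~\ref{prop-GV} with $\Omega=\{\alpha\neq0\}$, with $Z=\PP^1$ in the Veronese embedding of degree $m+1$, and with $Z(\sigma)$ the zero set of $\beta^2-4\alpha\gamma$. The map recording $\alpha$ and the values of $\beta,\gamma$ at $m+1$ distinct points is surjective on $V$, because $g+1\geq2m+1$. Conditions (A) and (C) follow as in the previous proof. For (B), fix $\alpha\neq0$. The vanishing of the jet $\beta^2-4\alpha\gamma$ at $y$ has complex codimension $2$ if $y$ is not a root of $\alpha$. It has codimension at least $1$ at each of the finitely many roots.
\end{proof}

For $a\geq1$, the group $G_a$ of coordinate changes used in \cite{BZ} acts on both spaces. So the moduli stack $\mathcal H_{\mathbb F_a,g}=[U_{g,a}/G_a]$ has the integral cohomology ring of the homotopy quotient of $\hat U_{g,a}$ by $G_a$, in degrees less than $\lfloor g/2\rfloor$.

\begin{rk}\label{rk-fibre}
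In the model of Theorem~\ref{semiTheo}(1), the space $V_y\cong\C^6$ consists of pairs $(q_0,q_1)$ of binary quadratic forms. The set $B_y$ is the union of $\{q_0=0\}\cong\C^3$ and a rank $2$ vector bundle over the space $(\C^2\setminus0)/\pm1$ of non-zero squares. Its rational Borel--Moore homology has rank one in degrees $5$, $6$ and $8$, and vanishes otherwise. Thus $V_y\setminus B_y$ is simply connected, and its reduced rational cohomology has rank one in degrees $3$, $5$ and $6$ and vanishes otherwise. Its minimal model has no decomposable elements below degree $8$, so these classes are spherical. The space is therefore rationally $S^3\vee S^5\vee S^6$.
\end{rk}

\section{Stable cohomology}\label{sec-stable}

In this section the ground field is $\C$ or a finite field. Accordingly, cohomology is rational singular cohomology or geometric $\ell$-adic cohomology. Put $\cM=\pi_*A$ and $V_d=H^0(A+dD)=H^0(\PP^M,\cM(d))$. Let $U_d=U(A+dD)$ and $\Sigma_d=V_d\setminus U_d$.

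\subsection{A spectral sequence with polynomial differentials}

We shall resolve $\Sigma_d$ by vector bundles over smooth projective varieties that do not depend on $d$.

Let $\Quot$ be the disjoint union, over all $l$, of the projective schemes of subsheaves $\cN\subset\cM$ of colength $l$. Suppose that $\cM(d_0)$ is globally generated. For $d\geq d_0$, the dimension of the image of $V_d$ in $H^0((\cM/\cN)(d))$ increases strictly with $d$ until it reaches $l$. So $H^0(\cN(d))$ has codimension $l$ in $V_d$ for $d\geq d_0+l$. A morphism $p\mapsto\cN_p$ from a projective variety $P$ to $\Quot$ therefore gives, for $d\gg0$, a vector bundle
\[
\cE_d(P)=\{(p,f)\in P\times V_d:\ f\in H^0(\cN_p(d))\}.
\]

\begin{lem}\label{lem-hyper}
For each $i$ there is an $i$-truncated simplicial scheme $P_0,\dots,P_i$, with smooth projective terms and with morphisms $P_s\to\Quot$, such that for all $d\gg0$ the bundles $\cE_d(P_s)$ form a truncated proper hypercover of $\Sigma_d$.
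\end{lem}

\begin{proof}
Let $T$ be a projective variety, and let $\tau:T\to\Quot$ be a map that is a morphism on each piece of a finite stratification. Take the closures of the graphs of these morphisms, and resolve their singularities. Over a finite field, use alterations \cite{dJ}. The disjoint union $\tilde T$ is smooth and projective, and maps to $T$ and to $\Quot$. Every $t\in T$ has a preimage that maps to $\tau(t)$, and such preimages are dense in $\tilde T$. The two maps $\tau$ used below are of this kind, by generic flatness.

First take $T=X$ and $\tau(x)=\ker(\cM\to\pi_*(A/\fm_x^2A))$, and put $P_0=\tilde T$. The sections of $\tau(x)(d)$ are the elements of $V_d$ that are singular at $x$. Since $\Sigma_d$ is closed, $\cE_d(P_0)$ maps into $\Sigma_d$. The map is proper and surjective.

Suppose that $P_0,\dots,P_{s-1}$ have been constructed, with $\cN_p\subset\cN_{\theta(p)}$ for all face and degeneracy maps $\theta$. Let $T=(\operatorname{cosk}_{s-1}P)_s$, whose points are the compatible tuples $(p_0,\dots,p_s)$ in $P_{s-1}$. Put $\tau(p_0,\dots,p_s)=\bigcap_j\cN_{p_j}$. The corresponding term of the coskeleton of $\cE_d(P_\bullet)$ over $\Sigma_d$ consists of the pairs $(t,f)$ with $f\in H^0(\tau(t)(d))$. So $\cE_d(\tilde T)$ maps properly onto it. As in \cite[6.2.5]{Del}, let $P_s$ be the disjoint union of $\tilde T$ and the degenerate simplices. The latter are copies of components of earlier terms, and they keep their maps to $\Quot$.
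\end{proof}

\begin{proof}[Proof of Theorem~\ref{semiTheo}(2)]
Fix $i$, take $d\gg0$, and put $u=\dim_\C V_d$ (over a finite field, the dimension over that field). For $s\leq i$ put $\cE_s=\cE_d(P_s)$. Continue the construction of Lemma~\ref{lem-hyper} for $s>i$, with the Grassmannians of $V_d$ in place of $\Quot$. This gives a proper hypercover $\cE_\bullet$ of $\Sigma_d$ by vector bundles over smooth projective varieties. Let $\cE_{-1}=V_d$, a bundle over the point $P_{-1}$, with colength $0$. Cohomological descent \cite[Section 5.3]{Del} gives a spectral sequence
\[
E_1^{s,j}=H^j_c(\cE_s)\ \Rightarrow\ H_c^{s+j+1}(U_d),\qquad s\geq-1,
\]
compatible with weights. The group $E_1^{s,j}$ is pure of weight $j$, so the sequence degenerates at $E_2$.

By Poincar\'e duality, the weight $\omega$ graded piece of $H^i(U_d)$ is dual to the cohomology, in position $s=\omega-i-1$, of the complex with terms
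\begin{equation}\label{eq-complex}
H_c^{2u-\omega}(\cE_s)(u)\cong\bigoplus_P H^{2l(P)-\omega}(P)(l(P)).
\end{equation}
Here $P$ runs over the components of the base of $\cE_s$, and $l(P)$ is the codimension in $V_d$ of the fibres over $P$. Since $U_d$ is smooth, the weights of $H^i(U_d)$ are at most $2i$; see \cite[8.2.4]{Del}, and \cite{Del2,dJ} over a finite field. So only positions $s\leq i-1$ occur, and only the terms with $s\leq i$ are involved. These terms do not depend on $d$.

Each face map $\partial$ factors as $\cE_s\subset\partial^*\cE_{s-1}\to\cE_{s-1}$. Under \eqref{eq-complex} it acts by $\partial^*$, followed by multiplication by the top Chern class of $\partial^*\cE_{s-1}/\cE_s$. The quotient of the trivial bundle $V_d$ by $\cE_s$ is the direct image of $\mathcal Q(d)$, where $\mathcal Q$ is the universal quotient on $P_s\times\PP^M$. By Grothendieck--Riemann--Roch, its Chern character is a polynomial in $d$. Hence the differentials of \eqref{eq-complex} are polynomials in $d$.

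The rank of a matrix of polynomials in $d$ is constant for $d\gg0$. Over $\C$, apply this to each isotypic component of the polarisable Hodge structures \eqref{eq-complex}. Over a finite field, apply it to each generalised eigenspace of Frobenius.
\end{proof}

If $D$ is only semiample, then applying the theorem to each residue class of $d$ shows that the cohomology is eventually periodic. The proof also gives a finiteness statement.

\begin{cor}
If $X$ is Fano or toric, then for each $i$ the numbers $\dim H^i(U(L);\Q)$ are bounded as $L$ runs over all nef line bundles.
\end{cor}

\begin{proof}
The nef bundles on $X$ are semiample and form a finitely generated monoid. They are therefore covered by finitely many sets $\{A+\sum_{j=1}^kd_jD_j: d_j\geq0\}$ with each $D_j$ globally generated. Run the previous proof with the morphism to a product of projective spaces defined by the $D_j$. When all $d_j$ are large, the dimension of $H^i$ is bounded by the total dimension of the fixed groups \eqref{eq-complex}. The remaining bundles form finitely many sets of the same kind with smaller $k$, and we conclude by induction on $k$.
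\end{proof}

\subsection{Point counts over finite fields}

We end by relating the stable cohomology to the product formula of Erman and Wood. Let $X$, $A$ and $D$ be defined over $\mathbf F_q$, with $A$ very ample, and let $Q$ be a power of $q$. For a closed point $y$ of $\pi(X)$ over $\mathbf F_Q$, let $p_y$ be the proportion of elements of $\cM/\fm_y^2\cM$ that are singular at some point above $y$. When $A$ is a large enough multiple of a very ample bundle, $\#U_d(\mathbf F_Q)/\#V_d(\mathbf F_Q)$ tends to $\prod_y(1-p_y)$ as $d$ grows \cite[Theorem 3.1]{EW}.

\begin{prop}
Fix $m$ and let $d\gg0$. Write $H^i(U_d)_{\leq2m+1}$ for the part of weight at most $2m+1$, and $\mathrm{Fr}_Q$ for the geometric Frobenius. As $Q\to\infty$,
\[
\sum_i(-1)^i\operatorname{tr}\bigl(\mathrm{Fr}_Q^{-1}\mid H^i(U_d)_{\leq2m+1}\bigr)=\sum_S(-1)^{\#S}\prod_{y\in S}p_y+O(Q^{-m-1}),
\]
where $S$ runs over the sets of closed points of $\pi(X)$ of total degree at most $m$.
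\end{prop}

\begin{proof}
By the Lefschetz trace formula, the left side equals $\#U_d(\mathbf F_Q)/\#V_d(\mathbf F_Q)+O(Q^{-m-1})$. By the surjectivity of \eqref{eq-indep}, the sum on the right is the average over $f\in V_d(\mathbf F_Q)$ of $\sum(-1)^{\#S}$, taken over those $S$ that lie in $\pi(\Sing f)$. If $\pi(\Sing f)$ has at most $m$ geometric points, this inner sum is $1$ for $f\in U_d$ and $0$ otherwise.

Since $A+dD$ is very ample, the pairs $(f,x)$ with $x\in\Sing f$ form a variety of dimension $u-1$, where $u$ is the dimension of $V_d$. As in the proof of Theorem~\ref{semiTheo}(1), it follows that the remaining pairs $(f,S)$ form a constructible set of dimension at most $u-m-1$. They contribute $O(Q^{-m-1})$.
\end{proof}

Thus the Euler characteristic of the stable cohomology is, weight by weight, the expansion of the product $\prod_y(1-p_y)$.

\begin{thebibliography}{BCR}

\bibitem[Aum]{Aum} A. Aumonier, \emph{An h-principle for complements of discriminants}, arXiv:2112.00326.

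\bibitem[BZ]{BZ} J. Bergstr\"om and A. Zheng, \emph{Stable cohomology of moduli spaces of hyperelliptic curves on Hirzebruch surfaces}, arXiv:2312.14800.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[DH]{DH} R. Das and S. Howe, \emph{Cohomological and motivic inclusion-exclusion}, arXiv:2204.04165.

\bibitem[Del1]{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[Del2]{Del2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993), 51--67.

\bibitem[EW]{EW} D. Erman and M. M. Wood, \emph{Semiample Bertini theorems over finite fields}, Duke Math. J. 164 (2015), 1--38.

\bibitem[Fol]{Fol} J. Folkman, \emph{The homology groups of a lattice}, J. Math. Mech. 15 (1966), 631--636.

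\bibitem[Gor]{Gor} A. Gorinov, \emph{Real cohomology groups of the space of nonsingular curves of degree 5 in $\mathbf{CP}^2$}, Ann. Fac. Sci. Toulouse Math. 14 (2005), 395--434.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mos]{Mos} J. Mostovoy, \emph{Spaces of rational maps and the Stone--Weierstrass theorem}, Topology 45 (2006), 281--293.

\bibitem[Tom]{Tom} O. Tommasi, \emph{Stable cohomology of spaces of non-singular hypersurfaces}, Adv. Math. 265 (2014), 428--440.

\bibitem[VW]{VW} R. Vakil and M. M. Wood, \emph{Discriminants in the Grothendieck ring}, Duke Math. J. 164 (2015), 1139--1185.

\bibitem[Vas]{Vas} V. A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monogr. 98, Amer. Math. Soc., 1994.

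\bibitem[Zhe]{Zhe} A. Zheng, \emph{Stable cohomology of the moduli space of trigonal curves}, Int. Math. Res. Not. (2024), no. 2.

\end{thebibliography}

\end{document}
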